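\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\og}{\overline g}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\DRJ}{\mathrm{DR}^{\mathrm{Jac}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\gl}{\mathrm{gl}}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Double ramification hierarchies and the Abel--Jacobi line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

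\begin{document}

\begin{abstract}
We give a short proof of Buryak's theorem that the Hamiltonians of the double ramification hierarchy commute, for an arbitrary cohomological field theory. We deduce it from the fact that, for curves of compact type, the line bundle defining the Abel--Jacobi section is trivial over the zero locus of this section.
\end{abstract}

\maketitle

\section{Introduction}

Since the Witten--Kontsevich theorem (\cite{Wit91,Kon92}), integrable hierarchies have been a basic tool in the intersection theory of the moduli space of curves. B.~Dubrovin and Y.~Zhang (\cite{DZ01}) attached a hierarchy to a semisimple conformal cohomological field theory. In~\cite{Bur15} A.~Buryak used the double ramification cycles to define another one, the DR hierarchy, which exists for every cohomological field theory. The main theorem of his paper states that its Hamiltonians commute.

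Buryak's proof takes place on the space of rubber stable maps to $\mbP^1$. He maps this space to a quotient of a Losev--Manin space (\cite{LM00}), pulls back a linear equivalence of divisors, and evaluates both sides by the splitting formula of~\cite{BSSZ15}, which rests on the degeneration formula for virtual classes. Most of the resulting terms are then killed by the class $\lambda_g$. Rubber maps are also the source of the key relation in the quantum version~\cite{BR16} and in the expositions~\cite{Ros17,BR26}. The DR hierarchy is recovered in~\cite{BLS26} as well, from a system of tautological relations indexed by rooted trees with levels.

In this paper we use the class $\lambda_g$ at the start, so that only curves of compact type matter. Take integers $a_1,\ldots,a_n$ with zero sum. The Poisson bracket of two Hamiltonians is governed by the intersection of the double ramification cycle with the divisor
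$$
D=\sum_{h,J}\Big(\sum_{j\in J}a_j\Big)\Delta_{h,J}\qquad\text{on }\M^\ct_{g,n+2}.
$$
Here the marked points are $y_1,y_2,x_1,\ldots,x_n$, and $\Delta_{h,J}$ consists of the curves with a node that separates $y_1$ from a genus $h$ subcurve carrying $y_2$ and the points $x_j$, $j\in J$. Now regard $y_2$ as the moving point of the universal curve. Then $D$ is just the divisor $\sum a_jx_j$, twisted so as to have degree zero on all components of the fibers. The double ramification cycle is supported where $\cO(D)$ is trivial, so the intersection is zero. No branch morphism, Losev--Manin space or degeneration formula is needed. A direct computation with symbols replaces the Poisson algebra of Fourier modes used in~\cite{Bur15}.

We quote two theorems about the double ramification cycles: the comparison theorem of S.~Marcus and J.~Wise (\cite{MW13}) and the polynomiality theorem of R.~Hain (\cite{Hai13}). Both are already needed in~\cite{Bur15} in order to define the Hamiltonians as local functionals. No lemma of~\cite{Bur15} or~\cite{BSSZ15} is used.

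The relation that we obtain, Proposition~\ref{proposition:relation}, is Buryak's relation multiplied by $\lambda_g$; our contribution is its proof. The twisted line bundle is standard (\cite{Hai13,GZ14,MW13}), and its triviality along the fibers is the starting point of the construction of the double ramification cycle in~\cite{Hol21}. The idea of obtaining divisor relations by comparing a function or a differential at two marked points appears in~\cite{Ion02,BSSZ15,CSS21}. Lemma~\ref{lemma:functoriality} is well known (see e.g.~\cite[Section~4.1]{BGR19}), and the calculus of symbols goes back to~\cite{GD75}.

\subsection{Organization of the paper}

Sections~\ref{section:algebra} and~\ref{section:geometry} fix the notation and state the results that we quote. In Section~\ref{section:hierarchy} we recall the Hamiltonians and formulate Theorem~\ref{theorem:main}, which is proved in Section~\ref{section:proof}. Three elementary rules for symbols are verified in Appendix~\ref{appendix}.

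\section{Algebraic preliminaries: local functionals and their symbols}\label{section:algebra}

Throughout the paper $[n]:=\{1,\ldots,n\}$. For a list $A=(a_1,\ldots,a_n)$ and a subset $I\subset[n]$, we write $A_I$ for the corresponding sublist and $a_I:=\sum_{i\in I}a_i$ for its sum. Sublists of a list of indices $\beta=(\beta_1,\ldots,\beta_n)$ are denoted by $\beta_I$. Let $H_n\subset\mbC^n$ be the hyperplane $a_{[n]}=0$. For $n\ge2$, the points of $H_n$ with nonzero integer coordinates are Zariski dense in $H_n$.

\subsection{Local functionals}

Fix $N\ge1$. Let $\cA_N$ be the ring of polynomials in the variables $u^\alpha_k$, $\alpha\in[N]$, $k\ge1$, whose coefficients are formal power series in the variables $u^\alpha=u^\alpha_0$. It carries the derivation $\d_x:=\sum_{\alpha,k}u^\alpha_{k+1}\frac{\d}{\d u^\alpha_k}$. A local functional $\overline f=\int f\,dx$ is the class of a density $f\in\cA_N[[\hbar]]$ modulo the image of $\d_x$. Given a symmetric matrix $(\eta^{\mu\nu})$, one sets
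$$
\frac{\delta\overline f}{\delta u^\mu}:=\sum_{k\ge0}(-\d_x)^k\frac{\d f}{\d u^\mu_k},\qquad
\{\overline f_1,\overline f_2\}_{\eta\d_x}:=\int\sum_{\mu,\nu}\frac{\delta\overline f_1}{\delta u^\mu}\,\eta^{\mu\nu}\,\d_x\frac{\delta\overline f_2}{\delta u^\nu}\,dx.
$$

\subsection{Symbols}

A \emph{symbol of length $n\ge1$} is a family $P$ of polynomials $P_\beta(a_1,\ldots,a_n)$ indexed by $\beta\in[N]^n$. It is \emph{symmetric} if $P_\beta(A)$ is invariant under simultaneous permutations of $\beta$ and $A$. Put
$$
\langle P\rangle:=\frac1{n!}\sum_{\beta\in[N]^n}P_\beta(\d_1,\ldots,\d_n)\,u^{\beta_1}\cdots u^{\beta_n},
$$
where $\d_j$ is $\d_x$ acting on the $j$-th factor. Thus a monomial $a_1^{k_1}\cdots a_n^{k_n}$ in $P_\beta$ produces $u^{\beta_1}_{k_1}\cdots u^{\beta_n}_{k_n}$. If $P^n$, $n\ge1$, are symbols of length $n$ and of bounded degree, then $\sum_n\langle P^n\rangle\in\cA_N$. Every element of $\cA_N$ without constant term has this form with symmetric $P^n$.

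\begin{lemma}\label{lemma:symbols}\leavevmode
\begin{enumerate}
\item[(a)] For a symbol $P$ of length $n$, we have $\d_x\langle P\rangle=\langle a_{[n]}P\rangle$. Consequently, if the symbols $P^n$ have bounded degree and each $P^n$ vanishes on $H_n$, then $\int\sum_n\langle P^n\rangle\,dx=0$.
\item[(b)] For symbols $P,Q$ of lengths $k,l$, we have
$$
\langle P\rangle\langle Q\rangle=\Big\langle\sum_{I\sqcup J=[k+l],\ |I|=k}P_{\beta_I}(A_I)\,Q_{\beta_J}(A_J)\Big\rangle.
$$
\item[(c)] For a symmetric symbol $P$ of length $n+1\ge2$, we have
$$
\frac{\delta}{\delta u^\mu}\int\langle P\rangle\,dx=\big\langle P_{\beta,\mu}(A,-a_{[n]})\big\rangle,
$$
where the symbol on the right has length $n$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{appendix}.

\section{Geometric preliminaries: the double ramification cycles in compact type}\label{section:geometry}

We use Chow groups with rational coefficients (\cite{Ful98,Vis89}) and pass to cohomology only when we integrate. The open substack of curves of compact type is denoted by $\M^\ct_{g,n}\subset\oM_{g,n}$.

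\subsection{Cohomological field theories}

Let $V$ be a complex vector space with a basis $e_1,\ldots,e_N$ and a nondegenerate symmetric form $(\eta_{\mu\nu})$, and let $(\eta^{\mu\nu})$ be the inverse matrix. For $\beta\in[N]^n$ put $e_\beta:=e_{\beta_1}\otimes\cdots\otimes e_{\beta_n}$. A cohomological field theory (\cite{KM94}) is a system of linear maps $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n};\mbC)$. We need only two of its axioms. The maps $c_{g,n}$ are $S_n$-equivariant, and for the map
$$
\gl\colon\oM_{g_1,|I|+1}\times\oM_{g_2,|J|+1}\to\oM_{g,n},\qquad g_1+g_2=g,\quad I\sqcup J=[n],
$$
which glues two curves at their last marked points, we have
\begin{equation}\label{eq:cohft}
\gl^*c_{g,n}(e_\beta)=\sum_{\mu,\nu}\eta^{\mu\nu}\,c_{g_1,|I|+1}(e_{\beta_I}\otimes e_\mu)\times c_{g_2,|J|+1}(e_{\beta_J}\otimes e_\nu).
\end{equation}

\subsection{The class $\lambda_g$}

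Let $\lambda_g$ be the top Chern class of the Hodge bundle. Under $\gl$ this bundle pulls back to the sum of the two Hodge bundles, so $\gl^*\lambda_g=\lambda_{g_1}\times\lambda_{g_2}$. We also recall that
\begin{equation}\label{eq:lambda}
\text{if $R\in\CH^*(\oM_{g,n})$ vanishes on $\M^\ct_{g,n}$, then $\lambda_gR=0$.}
\end{equation}
This is trivial for $g=0$. For $g\ge1$, by excision, $R$ is pushed forward from $\oM_{g-1,n+2}$, which is finite and surjective over the complement of $\M^\ct_{g,n}$. On that space the residue at the node maps the pulled back Hodge bundle onto a trivial line bundle, so $\lambda_g$ pulls back to zero.

\subsection{Double ramification cycles}

Let $A\in\mbZ^n\cap H_n$, and call $a_j$ the weight of the marked point $x_j$. For a curve $X$ of compact type, the Jacobian of $X$ parametrizes line bundles of degree zero on every irreducible component, and it is the product of the Jacobians of the components. On a component $Y$ consider the degree zero divisor
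\begin{equation}\label{eq:AJ}
D_Y:=\sum_{x_j\in Y}a_jx_j+\sum_{\text{nodes }q\in Y}w(Y,q)\,q,
\end{equation}
where $w(Y,q)$ is the total weight of the marked points that $q$ separates from $Y$. The \emph{Abel--Jacobi section} $\sigma_A$ of the universal Jacobian over $\M^\ct_{g,n}$ sends $X$ to $(\cO_Y(D_Y))_Y$. Since the base is reduced and the Jacobian is separated, a section is determined by its values at geometric points. Let $[0]$ be the class of the zero section and put
$$
\DRJ_g(A):=\sigma_A^*[0]\in\CH^g(\M^\ct_{g,n}).
$$

For $A\ne0$, the double ramification cycle $\DR_g(A)\in\CH^g(\oM_{g,n})$ is the push-forward of the virtual class of the space of rubber maps to $\mbP^1$ with ramification $A$ over $0$ and $\infty$ (\cite{GV05}). It is equivariant under permutations of the marked points. Beyond this, we use only the following two theorems.

\begin{itemize}
\item \emph{Comparison} (\cite{MW13}, see also~\cite{Hol21}). The restriction of $\DR_g(A)$ to $\M^\ct_{g,n}$ is $\DRJ_g(A)$.
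\item \emph{Polynomiality} (\cite{Hai13,GZ14}). The class $\DRJ_g(A)$ is a homogeneous polynomial in $A$ of degree $2g$ with coefficients in $\CH^g(\M^\ct_{g,n})$.
\end{itemize}
Extending these coefficients to $\oM_{g,n}$ and using~\eqref{eq:lambda}, we see that $\lambda_g\DR_g(A)$ is also a homogeneous polynomial in $A$ of degree $2g$.

\begin{lemma}\label{lemma:functoriality}
Let $\pi$ forget a marked point of weight zero and let $\gl$ be as above. In compact type,
$$
\pi^*\DRJ_g(A)=\DRJ_g(A,0),\qquad \gl^*\DRJ_g(A)=\DRJ_{g_1}(A_I,a_J)\times\DRJ_{g_2}(A_J,a_I).
$$
\end{lemma}
\begin{proof}
Forgetting a point of weight zero contracts at most one component, which is rational, and does not change the divisors~\eqref{eq:AJ} on the other components. So it preserves both the Jacobian and the Abel--Jacobi section. Restriction of line bundles identifies the Jacobian of a glued curve with the product of the Jacobians of its two halves. By~\eqref{eq:AJ}, the section $\sigma_A$ becomes $\sigma_{(A_I,a_J)}\times\sigma_{(A_J,a_I)}$, and the zero section becomes the product of the zero sections.
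\end{proof}

\section{The DR hierarchy}\label{section:hierarchy}

Fix a cohomological field theory, an index $\alpha\in[N]$ and an integer $d\ge0$. For $g\ge0$ and $n\ge2$, polynomiality provides a symbol $P^{g,n}$ of length $n$, homogeneous of degree $2g$, such that
\begin{equation}\label{eq:symbol}
P^{g,n}_\beta(A)=\int_{\DR_g(0,A)}\lambda_g\,\psi_1^d\,c_{g,n+1}(e_\alpha\otimes e_\beta)\qquad\text{for all nonzero }A\in\mbZ^n\cap H_n.
\end{equation}
Here $\psi_1$ is the cotangent line class at the first marked point. After averaging over $S_n$, we may assume that $P^{g,n}$ is symmetric.

Following~\cite{Bur15}, substitute $u^\gamma_k=\sum_{a\ne0}(ia)^kp^\gamma_ae^{iax}$ into the density of a local functional and take the constant Fourier coefficient. The Hamiltonian $\og_{\alpha,d}$ is defined as the local functional that has no terms linear in the variables $u^\gamma_k$ and is transformed in this way into the series
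\begin{equation}\label{eq:fourier}
\sum_{g\ge0}\sum_{n\ge2}\frac{(-\hbar)^g}{n!}\sum_{\beta\in[N]^n}\ \sum_{A\in(\mbZ\setminus0)^n\cap H_n}P^{g,n}_\beta(A)\prod_{j=1}^np^{\beta_j}_{a_j}.
\end{equation}
Explicitly,
\begin{equation}\label{eq:hamiltonian}
\og_{\alpha,d}=\int\sum_{g\ge0}\hbar^g\sum_{n\ge2}\langle P^{g,n}\rangle\,dx.
\end{equation}
Indeed, the substitution turns $\langle P\rangle$ into $\frac1{n!}\sum_{\beta,A}P_\beta(iA)\prod_jp^{\beta_j}_{a_j}$, and $P^{g,n}(iA)=(-1)^gP^{g,n}(A)$. No other functional has the required properties: the symmetric symbols of a difference of two solutions vanish on a dense subset of each $H_n$, so the difference is zero by Lemma~\ref{lemma:symbols}(a).

\begin{theorem}[{\cite[Theorem~4.1]{Bur15}}]\label{theorem:main}
For every cohomological field theory, all $\alpha_1,\alpha_2\in[N]$ and all $d_1,d_2\ge0$,
$$
\{\og_{\alpha_1,d_1},\og_{\alpha_2,d_2}\}_{\eta\d_x}=0.
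$$
\end{theorem}

\section{Proof of the commutativity}\label{section:proof}

In Section~\ref{subsection:bundle} we recognize a sum of boundary divisors as the Abel--Jacobi line bundle. This gives a relation between the double ramification cycles in Section~\ref{subsection:relation}, from which the theorem is read off in Section~\ref{subsection:end}.

\subsection{The Abel--Jacobi line bundle}\label{subsection:bundle}

Fix $g\ge0$, $n\ge2$ and a nonzero $A\in\mbZ^n\cap H_n$. Label the marked points on $\oM_{g,n+2}$ by $y_1,y_2,x_1,\ldots,x_n$ and give them the weights $0,0,a_1,\ldots,a_n$. For $0\le h\le g$ and a decomposition $[n]=I\sqcup J$ into nonempty subsets, let
$$
\gl_{h,J}\colon\oM_{g-h,|I|+2}\times\oM_{h,|J|+2}\to\oM_{g,n+2}
$$
be the gluing map for which the first curve carries $y_1$ and the points $x_i$, $i\in I$, and the second carries $y_2$ and the points $x_j$, $j\in J$. It has degree one onto a boundary divisor, whose compact type part we denote by $\Delta_{h,J}$. Put
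$$
D:=\sum_{h,J}a_J\,\Delta_{h,J}.
$$
The map $\pi\colon C:=\M^\ct_{g,n+2}\to B:=\M^\ct_{g,n+1}$ that forgets $y_2$ is the universal curve over $B$, and $y_1,x_1,\ldots,x_n$ are its sections.

\begin{lemma}\label{lemma:bundle}
The line bundle $\cO_C(D)$ defines the Abel--Jacobi section $\sigma_{(0,A)}$ over $B$. The support of $D$ is disjoint from the section $y_1$.
\end{lemma}
\begin{proof}
Let $X$ be a fiber of $\pi$. We show that $\cO_C(D)$ restricts to $\cO_Y(D_Y)$ on each component $Y$ of $X$. The divisor $\Delta_{0,\{j\}}$ is the image of the section $x_j$, so these divisors give the first sum in~\eqref{eq:AJ}.

Let $\Delta=\Delta_{h,J}$ be any other divisor in $D$. It misses $X$ unless $X=X'\cup_qX''$, where $q$ is a node and $X''$ has genus $h$ and carries exactly the marked points $x_j$, $j\in J$. By stability there is at most one such node. If it exists, then $\Delta\cap X=X''$. Let $\delta\subset B$ be the divisor of curves with a node of this type. Near $q$ the universal curve is given by $zw=t$, where $t$ is a local equation of $\delta$. Hence $\pi^*\delta=\Delta+\Delta'$, where $\Delta$ meets $X'$ only at $q$, the divisor $\Delta'$ meets $X''$ only at $q$, and both intersections are transverse. As $\cO_C(\pi^*\delta)$ is trivial on $X$, we get
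$$
\cO_C(\Delta)|_{X'}\cong\cO_{X'}(q),\qquad \cO_C(\Delta)|_{X''}\cong\cO_C(-\Delta')|_{X''}\cong\cO_{X''}(-q).
$$
So $a_J\Delta$ gives the point $q$ the coefficient $a_J$ on $X'$ and the coefficient $-a_J=a_I$ on $X''$. These are the weights prescribed by~\eqref{eq:AJ}. Every node of nonzero weight arises exactly once in this way, with $X'$ the side containing $y_1$. This proves the first claim. The second holds because $y_1$ is distinct from the points $x_j$ and lies in none of the subcurves $X''$.
\end{proof}

\subsection{The main relation}\label{subsection:relation}

\begin{proposition}\label{proposition:relation}
In $\CH^*(\oM_{g,n+2})$ we have
\begin{equation}\label{eq:relation}
\sum_{h=0}^g\ \sum_{\substack{I\sqcup J=[n]\\a_J\ne0}}a_J\,(\gl_{h,J})_*\Big(\lambda_{g-h}\DR_{g-h}(0,A_I,a_J)\times\lambda_h\DR_h(0,A_J,a_I)\Big)=0.
\end{equation}
\end{proposition}
\begin{proof}
Let $Z\subset B$ be the preimage of the zero section under $\sigma_{(0,A)}$. By Lemma~\ref{lemma:bundle} and the definition of the relative Jacobian, the restriction of $\cO_C(D)$ to $\pi^{-1}(Z)$ is the pullback of a line bundle on $Z$. That line bundle is trivial, as we see by restricting to the section $y_1$, which misses $D$. So $\cO_C(D)$ is trivial on $\pi^{-1}(Z)$.

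The class $\DRJ_g(0,A)=\sigma_{(0,A)}^*[0]$ is pushed forward from $Z$, by the construction of the Gysin map. Since $\pi$ is flat, $\DRJ_g(0,0,A)=\pi^*\DRJ_g(0,A)$ is pushed forward from $\pi^{-1}(Z)$. The projection formula now gives
\begin{equation}\label{eq:key}
D\cdot\DRJ_g(0,0,A)=0.
\end{equation}

Let $R$ be the left-hand side of~\eqref{eq:relation} with the $\lambda$-classes omitted. By the comparison theorem and Lemma~\ref{lemma:functoriality}, its restriction to $C$ is
$$
\sum_{h,J}a_J\,(\gl_{h,J})_*\gl_{h,J}^*\DRJ_g(0,0,A)=D\cdot\DRJ_g(0,0,A)=0.
$$
Hence $\lambda_gR=0$ by~\eqref{eq:lambda}. As $\gl_{h,J}^*\lambda_g=\lambda_{g-h}\times\lambda_h$, this is~\eqref{eq:relation}.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}\label{subsection:end}

Let $P^{g,n}$ and $Q^{g,n}$ be the symbols~\eqref{eq:symbol} for $(\alpha_1,d_1)$ and $(\alpha_2,d_2)$. Apply Lemma~\ref{lemma:symbols} to~\eqref{eq:hamiltonian}: part (c) to take the variational derivatives, part (a) to apply $\d_x$, and part (b) to multiply. The result is
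$$
\{\og_{\alpha_1,d_1},\og_{\alpha_2,d_2}\}_{\eta\d_x}=\int\sum_{g\ge0}\hbar^g\sum_{n\ge2}\langle S^{g,n}\rangle\,dx,
$$
where $S^{g,n}$ is the symbol of degree $2g+1$ given by
$$
S^{g,n}_\beta(A)=\sum_{h=0}^g\ \sum_{\substack{I\sqcup J=[n]\\I,J\ne\emptyset}}\ \sum_{\mu,\nu}a_J\,\eta^{\mu\nu}\,P^{g-h,|I|+1}_{\beta_I,\mu}(A_I,-a_I)\,Q^{h,|J|+1}_{\beta_J,\nu}(A_J,-a_J).
$$
Let $A\in\mbZ^n\cap H_n$ be nonzero, so that $-a_I=a_J$. Multiply~\eqref{eq:relation} by
$$
\psi_{y_1}^{d_1}\,\psi_{y_2}^{d_2}\,c_{g,n+2}(e_{\alpha_1}\otimes e_{\alpha_2}\otimes e_\beta)
$$
and integrate over $\oM_{g,n+2}$. Under $\gl_{h,J}$ the classes $\psi_{y_1}$ and $\psi_{y_2}$ pull back to the corresponding classes on the first and the second factor, and $c_{g,n+2}$ splits by~\eqref{eq:cohft}. By~\eqref{eq:symbol}, the identity we obtain is exactly $S^{g,n}_\beta(A)=0$. Such points $A$ are Zariski dense in $H_n$, so $S^{g,n}$ vanishes on $H_n$. By Lemma~\ref{lemma:symbols}(a), the bracket is zero. \qed

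\begin{remark}
Equation~\eqref{eq:key} is closely related to the theta relations studied in~\cite{CGJZ18,BR21}. Let $\theta$ be the pullback, under the Abel--Jacobi section, of the symmetric theta divisor trivialized along the zero section. One has $\DRJ_g=\theta^g/g!$ and $\theta^{g+1}=0$. Hain's formula for $\theta$ gives $\theta(-t,t,A)=\theta(0,0,A)-tD+O(t^2)$, so~\eqref{eq:key} is, up to a constant factor, the coefficient of $t$ in $\theta(-t,t,A)^{g+1}=0$. The proof above does not use this description.
\end{remark}

\begin{remark}
The argument sees only curves of compact type. It therefore does not reprove the commutativity of the quantum Hamiltonians of~\cite{BR16}, in which $\lambda_g$ is replaced by the full Chern class of the Hodge bundle.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lemma:symbols}}\label{appendix}

(a) By the Leibniz rule, $\d_x$ acts on a product of $n$ factors as $\d_1+\cdots+\d_n$. If $P^n$ vanishes on $H_n$, then $P^n=a_{[n]}R^n$ for some symbol $R^n$. The degrees of the $R^n$ are bounded, so $\sum_n\langle R^n\rangle$ lies in $\cA_N$, and its $\d_x$-derivative is $\sum_n\langle P^n\rangle$.

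(b) There are $\binom{k+l}{k}$ decompositions $I\sqcup J$. After renaming the summation indices, each of them contributes $\frac{k!\,l!}{(k+l)!}\langle P\rangle\langle Q\rangle$ to the right-hand side.

(c) By symmetry, the $n+1$ factors in $\langle P\rangle$ contribute equally to the variational derivative. So we may vary only the last factor and replace $\frac1{(n+1)!}$ by $\frac1{n!}$. A monomial $a_1^{k_1}\cdots a_n^{k_n}a_{n+1}^m$ in $P_{\beta,\mu}$ then contributes $(-\d_x)^m\big(u^{\beta_1}_{k_1}\cdots u^{\beta_n}_{k_n}\big)$. By the Leibniz rule, this amounts to the substitution $a_{n+1}=-a_{[n]}$. \qed

\end{document}
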